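\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\erf}{\mathrm{erf}}

\begin{document}

\title{Rigorous Results for Ising Spin Glasses in a Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the ground state of the Gaussian Edwards-Anderson spin
glass in a magnetic field, in any dimension. We prove that the field erases the
zero field order. In a weak uniform field $B$, the overlap with the zero field
ground state decays, beyond a length at most of order $B^{-2}$, to a value at
most of order $B^{1/3}$. It decays to zero if the field has an arbitrarily small
Gaussian spread. We also prove that in any non-zero uniform field, large compact
droplets cost an energy proportional to their volume, so that compact
system-size level crossings are exponentially rare in the number $N$ of spins.
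The rate of all system-size crossings is at most of order $\sqrt N$, the scaling
observed in mean field. Such crossings, if they occur, must have space-filling
interfaces; we do not exclude that they do occur.
\end{abstract}

\maketitle

Whether a short range spin glass keeps an ordered phase in a magnetic field has
been disputed for four decades. In mean field theory~\cite{MPV} it does, below
the Almeida-Thouless (AT) line~\cite{AT}. In the droplet theory~\cite{droplet},
the weakest field turns it into a paramagnet. Houdayer and Martin~\cite{HM}
tested this at zero temperature in the three dimensional Edwards-Anderson (EA)
model. They varied the field $B$ and counted the changes of ground state in
which a finite fraction of the $N$ spins flip. On lattices up to $8^3$, the rate
of these events appeared to vanish with $N$ at any fixed $B\neq0$, whereas on a
random graph it grew as $\sqrt N$. They concluded in favor of the droplet
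theory. That conclusion was contested~\cite{MPZ}. Lattices up to $12^3$ later
suggested a critical field $B_c\approx0.65$, without ruling out
$B_c=0$~\cite{KHMMP}, while simulations in random fields found no AT
line~\cite{YK}.

Most rigorous work concerns $B=0$. Chatterjee~\cite{Chatterjee} proved that the
ground state is chaotic under changes of the couplings (see also~\cite{CKS}).
The analogous chaos in the field has to our knowledge remained unproved, and it
enters recent work of Nishimori as a hypothesis~\cite{Nishimori}. Newman and
Stein have argued that at $B=0$ the droplet flipped by varying one coupling
cannot have a space-filling boundary~\cite{NS26}. In a Gaussian field at
positive temperature, Aronow {\it et al.}~\cite{ALMP} established local replica
symmetry breaking in the limit of infinite dimension. They regard the case of
fixed dimension as open, although a preprint~\cite{IS} claims that the replica
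overlap is self-averaging there. We rely on none of these results.

Our aim is to replace extrapolation from small lattices by theorems valid for
all sizes and dimensions. We show that a field destroys the zero field order,
and we bound the length on which this happens. We then prove the vanishing of
the rate reported in~\cite{HM}, with an exponential bound, for all events whose
surface is small compared with their volume. For the other events we obtain only
an upper bound of order $\sqrt N$. We therefore do not prove the full conclusion
of~\cite{HM}, the absence of an AT line.

\paragraph*{Ground states and events ---}
The Hamiltonian is
\begin{equation}
H(S)=-\sum_{\langle ij\rangle}J_{ij}S_iS_j-\sum_ih_iS_i ,
\end{equation}
with $S_i=\pm1$ and independent standard Gaussian couplings. The lattice is
periodic and cubic, with $N=L^d$ sites, $L\ge3$, and connectivity $z=2d$. Unless
stated otherwise the field is uniform, $h_i=B>0$. We write $\E$ for the disorder
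average and $C$ for constants that depend only on $d$.

Let $F(J,h)=-\min_SH(S)$. It is a maximum of linear functions, hence convex, and
any ground state $S$ in the field $h$ satisfies
\begin{equation}
F(J,h')-F(J,h)\ge(h'-h)\cdot S .
\label{convex}
\end{equation}
For signs $\tau_i=\pm1$, put $J^\tau_{ij}=\tau_i\tau_jJ_{ij}$ and
$(\tau h)_i=\tau_ih_i$. The gauge transformation $S\to\tau S$ gives
\begin{equation}
F(J^\tau,h)=F(J,\tau h).
\label{gauge}
\end{equation}
At a given $B>0$ the ground state is almost surely unique, except that $S$ and
$-S$ tie when $M=\sum_iS_i$ vanishes. We then choose between them with a fair
coin. The zero field ground states are denoted $\pm S^0$.

As a function of $B$, $F$ is even, convex and piecewise linear, with slope $M$.
Each kink $B_\alpha>0$ is an {\it event}: a set $A_\alpha$ of spins flips at no
cost, and $M$ rises by $\Delta M_\alpha\ge2$. Since $0\le M\le N$, there are at
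most $N/2$ events. Almost surely each $A_\alpha$ is connected. Otherwise two of
its components would flip at no cost in the same field, which imposes a linear
relation on the couplings. We call a connected set $A$ a cluster, and write
$\partial A$ for the bonds joining it to its complement. For an interval $I$ of
fields, let $\mathcal N(I,x)$ be the mean number of events with $B_\alpha\in I$
and $|A_\alpha|\ge xN$. This is the rate $r(N,B,x)$ of~\cite{HM}, integrated
over $I\times[x,1]$.

We use four standard facts. If $f$ is a $K$-Lipschitz function of independent
standard Gaussian variables and $u>0$, then~\cite{BLM}:

(G1) $\mathrm{Var}\,f\le K^2$;

(G2) $\Prob(f\le\E f-u)\le e^{-u^2/2K^2}$;

(G3) if $\Prob(f\ge0)\ge1/2$, then $\Prob(f>-u)\ge\Phi(u/K)$, where $\Phi$ is
the normal distribution function.

\noindent The fourth is the Sudakov-Fernique inequality~\cite{AdlerTaylor}:

(G4) if two centered Gaussian vectors obey
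$\E(X_a-X_b)^2\le\E(Y_a-Y_b)^2$ for all $a,b$, then
$\E\max_a(u_a+X_a)\le\E\max_a(u_a+Y_a)$ for any constants $u_a$.

\paragraph*{Effect of the field ---}
The droplet argument~\cite{droplet,HM} has two steps. The first is of the
Imry-Ma type~\cite{ImryMa}. A droplet of size $\ell$ costs $\ell^\theta$ and can
gain $B\ell^{d/2}$ from the field, so the pattern $S^0$ should be lost beyond a
length $B^{-2/(d-2\theta)}$. To measure this loss, take a cube $\Lambda$ of side
$\ell\le L$, and let
\begin{equation}
q=\ell^{-d}\sum_{i\in\Lambda}S^0_iS_i
\end{equation}
be the overlap of $S^0$ with the ground state $S$ in the field.

\medskip\noindent{\bf Theorem 1.}
{\it Let $\gamma=d/(2d+2)$.

(a) In a uniform field $0<B\le1$,
\begin{equation}
\E|q|\le C(B^2\ell)^{-\gamma}+CB^{1/3}.
\label{thm1a}
\end{equation}

(b) Let $h_i=B+\eta g_i$, with independent standard Gaussians $g_i$. For any
$B\ge0$ and $\eta>0$,
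\begin{equation}
\E|q|\le C\left[\min(\eta,1)^2\,\ell\right]^{-\gamma}.
\end{equation}}

Thus $|q|$, which equals 1 at $B=0$, vanishes if one takes $\ell\to\infty$ and
then $B\to0$. With any Gaussian spread it vanishes at every fixed field. This
includes the Gaussian random field, which is the case $B=0$ of (b).

The second step of the argument is that the field magnetizes the sample, so that
flipping $s$ spins should cost about $sB^2$. This turns out to be true for all
large clusters of small surface at once. Given $B_0>0$, define
\begin{equation}
w=\int_0^{B_0}\erf\!\left(\frac{b}{\sqrt{2z}}\right)db,
\qquad c=\frac{w^2}{128z},
\end{equation}
so that $w\approx B_0^2/\sqrt{2\pi z}$ in weak fields. Choose
$0<\delta\le\min(w,1)/2$ small enough that
\begin{equation}
(1-\delta)^{z/2}\,\delta^{\delta}\ge e^{-c}.
\label{delta}
\end{equation}
We call a cluster {\it compact} if $|\partial A|\le\delta|A|$. None of these
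constants depends on $N$.

\medskip\noindent{\bf Theorem 2.}
{\it For any $s\ge1$, the following holds with probability at least
$1-Ne^{-cs}$. In every uniform field $B\ge B_0$, flipping any compact cluster
with $|A|\ge s$ in any ground state costs at least $w|A|/2$. Consequently, the
mean number of events with $B_\alpha\ge B_0$, $|A_\alpha|\ge xN$ and $A_\alpha$
compact is at most $N^2e^{-cxN}$.}
\medskip

The theorem covers every family of system-size clusters whose surface has
fractal dimension $d_s<d$, whatever their topology. Taking $s=(3/c)\ln N$ shows
that, with high probability, compact events above $B_0$ are at most of
logarithmic size.

\paragraph*{Loss of the zero field order ---}
We now prove Theorem 1. The idea is that $F$ hardly changes when the field is
reversed in large blocks, whereas a state correlated with $S^0$ would respond to
such a reversal. As in the work of Aizenman and Wehr~\cite{AW}, convexity is
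used to compare a bulk response with a boundary term. Here the boundary term is
only of order $\ell^{(d-1)/2}$, so no restriction on $d$ arises.

Apply a gauge transformation with independent fair signs $\epsilon_i$. This
leaves $|q|$ unchanged. The field becomes $h_i=B\epsilon_i+\eta g_i$, with
$\eta=0$ in case (a), and $J$, $\epsilon$, $g$ are independent. Fix the global
sign of $S^0$ by a rule depending only on $J$. Let $\xi$ equal $S^0$ on
$\Lambda$ and zero elsewhere. Put $n=\ell^d$ and $t=n^{-1/2}$. In case (a), set
$a=B$ and let $\kappa=n^{-1}\sum_{i\in\Lambda}\epsilon_iS_i$; this is the
magnetization per spin of $\Lambda$ in the original gauge. In case (b), set
$a=\eta$ and $\kappa=0$.

{\it Step 1: reversing the field.} For a function $f$ of the field, write
$f_\tau(h)=f(\tau h)$. Let $\partial\tau$ be the set of bonds with
$\tau_i\ne\tau_j$. By (\ref{gauge}), $F_\tau-F=F(J^\tau,h)-F(J,h)$. As a
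function of the couplings on $\partial\tau$, this difference is odd, and it is
Lipschitz with constant $2|\partial\tau|^{1/2}$. Hence (G1) gives
\begin{equation}
\E(F_\tau-F)^2\le4|\partial\tau| .
\label{interface}
\end{equation}
This is the known estimate behind the inequality
$\theta\le(d-1)/2$~\cite{droplet,NS92}.

{\it Step 2: biasing the field.} Fix $J$, and let $\|\cdot\|_p$ denote norms
with respect to the random field. Let $v$ equal $\pm1$ on $\Lambda$ and zero
elsewhere, and define a biased field $h'$ as follows. In case (a), each
$\epsilon_i$ with $i\in\Lambda$ is replaced by $v_i$, independently with
probability $t$. In case (b), $g$ is replaced by $g+tv$. Let $P_vf$ be the mean
of $f(h')$ given $h$. The biased variables have a density with respect to the
original ones, whose second moment is $(1+t^2)^n\le e$ in case (a) and
$e^{nt^2}=e$ in case (b). By the Cauchy-Schwarz inequality,
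\begin{equation}
\|P_vf\|_1\le\sqrt e\,\|f\|_2 .
\label{tilt}
\end{equation}
On $\Lambda$, the mean of $h'-h$ given $h$ is $Bt(v-\epsilon)$ in case (a) and
$\eta tv$ in case (b). So (\ref{convex}) gives
\begin{equation}
P_\xi F-F\ge a\sqrt n\,(q-\kappa).
\label{lower}
\end{equation}

We also need an upper bound on the response. We claim that there are functions
$D_i(h)$, independent of $v$ and with $|D_i|\le1$, such that
\begin{equation}
\|P_vF-F\|_1\le\sqrt e\,a\,t\,\|v\cdot D\|_2+a\,n^{1/4}.
\label{upper}
\end{equation}
In case (b), take $D=S$. Then
$P_vF-F=\eta\int_0^tv\cdot S(h+\eta uv)\,du$, and (\ref{tilt}) holds for every
shift $u\le t$. This gives (\ref{upper}).

In case (a), let $BD_i$ be half the difference between the values of $F$ at
$\epsilon_i=+1$ and $\epsilon_i=-1$. For any $f$, let $\tilde f$ be its
extension which is affine in each $\epsilon_i$, $i\in\Lambda$. Displaying only
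these variables, set
\[
Q_uf=\tilde f\big((1-t)\epsilon+uv\big),\qquad 0\le u\le t .
\]
Then $Q_t=P_v$ and $\frac{d}{du}Q_uF=B\,Q_u(v\cdot D)$. Moreover, $Q_uf$ is a
conditional mean of $f$ at random signs which, unconditionally, are independent
with means $uv_i$. Thus $Q_u$ also obeys (\ref{tilt}), and $\|Q_tF-Q_0F\|_1$ is
bounded by the first term of (\ref{upper}). Next, expand
$F=\sum_U\hat F_U\prod_{i\in U}\epsilon_i$ over sets of sites $U$. The operator
$Q_0$ multiplies $\hat F_U$ by $(1-t)^j$, where $j=|U\cap\Lambda|$. Since
$[1-(1-t)^j]^2\le tj$,
\begin{align*}
\|Q_0F-F\|_2^2&\le t\sum_U|U\cap\Lambda|\,\hat F_U^2\\
&=tB^2\sum_{i\in\Lambda}\|D_i\|_2^2\le B^2\sqrt n .
\end{align*}
This proves (\ref{upper}).

{\it Step 3: scrambling the bias.} Because
$P_\xi(F_\tau)=(P_{\tau\xi}F)_\tau$, we have the identity
\[
P_\xi F-F=(P_\xi-1)(F-F_\tau)+(P_{\tau\xi}F-F)_\tau .
\]
The fields $h$ and $\tau h$ have the same law. Taking norms and using
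(\ref{tilt})--(\ref{upper}), we obtain
\begin{align}
\|(q-\kappa)_+\|_1\le{}&\frac{1+\sqrt e}{a\sqrt n}\,\|F-F_\tau\|_2\nonumber\\
&+\frac{\sqrt e}{n}\,\|(\tau\xi)\cdot D\|_2+n^{-1/4},
\label{master}
\end{align}
where $y_+=\max(y,0)$.

For an integer $1\le k\le\ell$, cut $\Lambda$ into a grid of $k^d$ boxes with
sides at most $2\ell/k$. Let $\tau$ be an independent fair sign on each box, and
$+1$ outside $\Lambda$. Then $|\partial\tau|\le2dk\ell^{d-1}$. The average of
$[(\tau\xi)\cdot D]^2$ over $\tau$ is at most the sum of the squared box
volumes, hence at most $n^2(2/k)^d$. Averaging (\ref{master}) over $J$ and
$\tau$, with Jensen's inequality and (\ref{interface}), yields
\[
\E(q-\kappa)_+\le C\sqrt{\frac{k}{a^2\ell}}+Ck^{-d/2}+\ell^{-d/4}.
\]
Let $\rho=\min(a,1)^2\ell$. The theorem is trivial if $\rho<1$. Otherwise take
$k=\lfloor\rho^{1/(d+1)}\rfloor$, which makes each term at most
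$C\rho^{-\gamma}$. The same argument with $-\xi$ bounds $\E(-q-\kappa)_+$.
Since $|q|\le\kappa+(q-\kappa)_++(-q-\kappa)_+$,
\begin{equation}
\E|q|\le\E\kappa+C\rho^{-\gamma}.
\label{final}
\end{equation}
This proves (b). In case (a), translation invariance gives $\E\kappa=m(B)$,
where $m(B)=\E M/N$. It remains to bound this quantity.

\paragraph*{Magnetization ---}
The first bound below completes the proof of Theorem 1, and the second is the
input for Theorem 2.

\medskip\noindent{\bf Lemma.}
{\it (i) On the lattice, $m(B)\le CB^{1/3}$ for $L^{-1/2}\le B\le1$.
(ii) On any finite graph of connectivity at most $z$, every spin satisfies
$\E S_i\ge\erf(B/\sqrt{2z})$.}
\medskip

For (i), inequality (\ref{convex}) and $F(B)\ge F(0)$ give
$NBm(B)\le\E F(2B)-\E F(0)$. Put $b=\sqrt{2\pi}\,B$. The mean of $bg_i$, given
its sign $\epsilon_i$, is $2B\epsilon_i$. By gauge invariance and Jensen's
inequality, $\E F(2B)\le\E F(J,bg)$.

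Cut each row of the lattice, in one fixed direction, into segments of between
$p$ and $2p$ sites, where $p=\lceil B^{-2/3}\rceil\le L$. Consider the following
observables $O$: the first spin of each segment, and the products $S_iS_j$ of
consecutive spins within a segment. They determine the spins of each segment, so
\[
\sum_i(S_i-S_i')^2\le2p\sum_O\,[O(S)-O(S')]^2 .
\]
By (G4), $\E F$ can only increase if the field $bg$ is replaced by independent
Gaussian terms of variance $2pb^2$ coupled to each $O$. The terms on first spins
contribute at most $(N/p)\,b\sqrt{2p}$. By Jensen's inequality we may extend the
bond terms to all bonds. They then rescale the couplings by
$\sqrt{1+2pb^2}\le1+pb^2$. As $\E F(0)\le dN$,
\[
\E F(2B)-\E F(0)\le N\big(dpb^2+b\sqrt{2/p}\,\big)\le CNB^{4/3},
\]
which proves (i). The exponent $1/3$ is the one known for the
chain~\cite{ChenMa}.

For (ii), let $y$ be the vector of couplings at site $i$, and fix all the other
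couplings. The maximum of $-H$ with $S_i=\pm1$ has the form
$\pm B+\Gamma(\pm y)$, where $\Gamma$ is $\sqrt z$-Lipschitz. So $S_i=+1$
whenever $\frac12[\Gamma(y)-\Gamma(-y)]>-B$. The left side is odd and
$\sqrt z$-Lipschitz. By (G3), $\Prob(S_i=+1)\ge\Phi(B/\sqrt z)$, which is (ii).

\paragraph*{Cost of a droplet ---}
We turn to Theorem 2. For a cluster $A$, let $F_A(B)$ be the function $F$ of the
system made of $A$ and its internal bonds alone. Define
\[
W_A=\sum_{\partial A}|J_{ij}|,\qquad X_A=F_A(B_0)-F_A(0)-W_A .
\]
Let $S$ be a ground state of the whole system in a field $B\ge B_0$. Write $M_A$
for its magnetization in $A$. Write $U_A$ and $Y_A$ for the sums of
$J_{ij}S_iS_j$ over the internal bonds and over $\partial A$. Flipping $A$ costs
$2(BM_A+Y_A)$.

Replacing the spins of $A$ by a ground state of the isolated cluster cannot
lower the energy, so
\[
U_A+BM_A+Y_A\ge F_A(B)-W_A .
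\]
Also $U_A\le F_A(0)$, and $F_A(B)\ge F_A(B_0)$ because $F_A$ is even and convex.
Hence flipping $A$ costs at least $2X_A$, whatever $B\ge B_0$ and $S$ may be.

Integrating part (ii) of the Lemma over the field gives
$\E[F_A(B_0)-F_A(0)]\ge w|A|$. If $A$ is compact, then
$\E W_A\le\delta|A|$, so $\E X_A\ge w|A|/2$. The derivative of $X_A$ is at most
2 in absolute value for an internal coupling, and at most 1 for a boundary
coupling. Its squared Lipschitz constant is therefore at most $2z|A|$. By (G2),
\begin{equation}
\Prob\big(X_A\le w|A|/4\big)\le e^{-w^2|A|/64z}=e^{-2c|A|}.
\label{onecluster}
\end{equation}

To sum over clusters we use a standard percolation count. Open each bond
independently with probability $1-\delta$. For a compact $A$, the probability
that all its internal bonds are open and all of $\partial A$ is closed is at
least $e^{-c|A|}$, by (\ref{delta}). For distinct clusters containing a given
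site $i$, these outcomes are mutually exclusive. Thus
$\sum_{A\ni i}e^{-c|A|}\le1$, where the sum is over compact clusters. The sum of
(\ref{onecluster}) over all compact clusters with $|A|\ge s$ is then at most
$Ne^{-cs}$. This is the first claim. The second follows because an event costs
nothing and there are at most $N/2$ events.

\paragraph*{Comparison to a mean field model ---}
The proof of Theorem 2 applies to any connected graph of connectivity at most
$z$. This includes the random graph of fixed connectivity studied in~\cite{HM}.
On that graph, however, every cluster of at most $N/2$ sites has a surface
proportional to its volume, and the measured rate grows as $\sqrt N$ below a
critical field. The same scale appears in the replica calculation for the
Sherrington-Kirkpatrick model~\cite{LMW}. We now show that no graph of bounded
connectivity can exceed it.

\medskip\noindent{\bf Theorem 3.}
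{\it Take any connected graph with $N$ sites and connectivity at most $z$. Let
$I\subset[B_0,\infty)$ be an interval of length $|I|$, and let $\Delta m\le1$ be
the mean increase of $M/N$ across it. Then
\begin{equation}
\mathcal N(I,x)\le\sqrt{\frac{z\,|I|\,\Delta m}{10\,\delta x}}\;\sqrt N
+N^2e^{-cxN}.
\label{thm3}
\end{equation}}

To prove this, fix all couplings except one, $J_{ij}$. Let $F_\pm(B)$ be the
maximum of $-H$, with that bond left out, over the configurations with
$S_iS_j=\pm1$. Then
\[
F=\tfrac12(F_++F_-)+|J_{ij}-y(B)|,\qquad y=\tfrac12(F_--F_+).
\]
Here $y$ is the critical value of the coupling in the sense of~\cite{NS00}. The
bond can belong to $\partial A_\alpha$ only if $y(B_\alpha)=J_{ij}$.

Split $I$ into finitely many pieces on which both $F_+$ and $F_-$ are linear.
These pieces do not depend on $J_{ij}$, and almost surely $y\ne J_{ij}$ at their
ends. On a piece of length $u$ where $y$ has slope $y'$, a crossing has
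probability at most $|y'|u/\sqrt{2\pi}$. If it occurs, it has
$\Delta M_\alpha=2|y'|$. The piece therefore contributes at most
$u/(2\sqrt{2\pi})$ to the mean of $\sum1/\Delta M_\alpha$ over the events whose
boundary contains this bond. Summing over the pieces, and over at most $zN/2$
bonds,
\begin{equation}
\E\sum_{B_\alpha\in I}\frac{|\partial A_\alpha|}{\Delta M_\alpha}
\le\frac{zN|I|}{4\sqrt{2\pi}}\le\frac{zN|I|}{10}.
\end{equation}
On the other hand, $\E\sum_{B_\alpha\in I}\Delta M_\alpha=N\Delta m$. The
Cauchy-Schwarz inequality gives
\begin{equation}
\E\sum_{B_\alpha\in I}|\partial A_\alpha|^{1/2}\le N\sqrt{z|I|\Delta m/10}.
\end{equation}
Each non-compact event with $|A_\alpha|\ge xN$ contributes at least
$\sqrt{\delta xN}$ to the sum on the left. The compact ones are counted by
Theorem 2, and (\ref{thm3}) follows.

\paragraph*{Discussion ---}
Theorem 1 establishes the first step of the droplet argument without any scaling
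hypothesis. Taking $\ell=L$ in (\ref{thm1a}), the overlap of a large sample is
already small when $B$ is a large multiple of $L^{-1/2}$. If the field needed to
destroy $S^0$ is written as $N^{-\lambda}$, then $\lambda\ge1/(2d)$. In three
dimensions this gives $\lambda\ge1/6$. The bound is compatible both with the
value $0.31$ fitted in~\cite{HM} and with the droplet value $1/2-\theta/3$. The
term $B^{1/3}$ enters our proof because a uniform field is gauge equivalent to a
two-valued one. We expect that it can be removed, but we have not shown this.

The proof of (\ref{final}) extends to a temperature $T>0$. Take $F=T\ln Z$, and
draw $S^0$ and $S$ independently from their Gibbs measures. Let
$V=(h'-h)\cdot S-F(h')+F(h)$. The thermal average of $e^{V/T}$ equals 1, so that
of $V_+$ is at most $T$, and this replaces (\ref{convex}). The other steps are
unchanged, with $D_i=\langle S_i\rangle$ in case (b). Thus (\ref{final}) holds
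with an extra term $2T/(a\sqrt n)$. Field chaos therefore holds at every
temperature for fields with a Gaussian component. In a strictly uniform field,
the case needed in~\cite{Nishimori}, the mean of $|q|$ is asymptotically no
larger than the magnetization per spin.

Theorem 2 proves the mechanism proposed in~\cite{HM} and shows how far it
reaches. System-size excitations of low energy with $d_s<d$ have been proposed
at zero field~\cite{TNT}. They cannot exist in any fixed non-zero uniform field.
The scenario of~\cite{KHMMP}, in which large low energy droplets coexist with a
magnetization, is likewise possible only if the surface of those droplets is
proportional to their volume.

What remains open is whether such sponge-like clusters~\cite{sponge} flip on a
three dimensional lattice. Theorem 1 does not decide this, since chaos in the
field is also expected in mean field, and Theorem 3 only caps their rate. Our
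constants are also small in weak fields: (\ref{delta}) allows $\delta$ of order
$B_0^4/|\ln B_0|$, so Theorem 2 says nothing about the sizes simulated so far.
For large $N$, however, the question has become a geometric one. If the rate of
system-size events does not vanish in a fixed field, the interfaces of these
events must contain a finite fraction of all the bonds.

\end{document}
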